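\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\def\Db{\mathsf{D}^{\mathsf b}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\thick{\operatorname{thick}}
\def\soc{\operatorname{soc}}
\def\stmod{\operatorname{\underline{mod}}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\X{\mathcal{X}}
\def\F{\mathcal{F}}
\def\Q{\mathcal{Q}}
\def\M{\mathbb{M}}
\def\Z{\mathbb{Z}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Thick subcategories over Tor-friendly local rings}
\author{Claude}
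\date{Autonomous unpublished manuscript}

\begin{abstract}
Dominant local rings are Tor-friendly. By a theorem of Kimura, the converse holds for Gorenstein algebras with radical cube zero. We prove that it fails as soon as either hypothesis is relaxed. There is a Gorenstein algebra with Hilbert function $(1,15,15,1)$ which is not dominant, although the Betti numbers of all its nonfree modules have the same order of growth. Moreover, the lattice of thick subcategories of the bounded derived category of any commutative finite-dimensional local algebra with trivial residue field extension embeds into that of the stable category of a Tor-friendly Gorenstein algebra. Finally, a very general algebra with Hilbert series $1+et+st^2$ is not dominant when $e-1\le s<\lfloor e^2/4\rfloor$, whereas it is Tor-friendly if in addition $e^2-4s$ is not a square.
\end{abstract}

\maketitle

\section{Introduction}

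Let $(R,\m,k)$ be a commutative Noetherian local ring. Following Takahashi \cite{T}, we call $R$ \textit{dominant} if $k$ lies in the thick subcategory generated by $R$ and $M$ for every finitely generated module $M$ of infinite projective dimension. For an Artinian Gorenstein ring, this says that the stable category $\stmod R$ has no nonzero proper thick subcategory. Following Avramov, Iyengar, Nasseh and Sather-Wagstaff \cite{AINS}, we call $R$ \textit{Tor-friendly} if, for finitely generated modules, $\Tor^R_{\gg0}(M,N)=0$ forces $M$ or $N$ to have finite projective dimension. Dominant rings are Tor-friendly \cite[Theorem 6.7]{T}.

The main classical examples of Tor-friendly rings have turned out, one after another, to be dominant. For fiber products, Tor-friendliness is in \cite{NS} and dominance in \cite{T}. For Golod rings, the corresponding results are due to Jorgensen \cite{J} and to Kobayashi and Mifune \cite{KM}. For Gorenstein algebras with $\m^3=0$ and embedding dimension at least three, they are due to Huneke and Jorgensen \cite{HJ} and to Kimura \cite{Kim}. Further dominant rings appear in \cite{KT}. On the other side, the standard non-dominant rings, such as complete intersections of codimension at least two and the rings of Jorgensen and \c{S}ega \cite{JS}, are not Tor-friendly.

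Kimura's work suggests a reason for this agreement. Over a weakly symmetric algebra with radical cube zero, he shows that the trichotomy for the growth of resolutions found by Benson \cite{Ben} also governs the thick subcategories. Nontrivial ones exist only when some nonprojective modules have slower resolutions than the simple modules. This leads to the following question.

\begin{ques}\label{question}
Is every Tor-friendly local ring dominant? Is an Artinian Gorenstein ring dominant, at least, if the resolutions of all its nonfree modules grow at the same rate?
\end{ques}

We show that both answers are negative. Write $\beta_n(M)$ for the $n$th Betti number of $M$. We say that an Artinian local ring has \textit{uniform growth} if there is a real number $\lambda>0$ such that, for every nonfree finitely generated module $M$, the sequence $\beta_n(M)/\lambda^n$ lies between two positive constants. Such a ring is Tor-friendly (Lemma \ref{uniform}).

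\begin{thm}\label{thmA}
Let $k$ be a field, and put
$$
B=k[x_1,x_2,x_3,y_1,y_2,y_3]/\bigl((x_1,x_2,x_3)^2+(y_1,y_2,y_3)^2\bigr),\qquad R=B\ltimes\Hom_k(B,k).
$$
Then $R$ is a Gorenstein local ring with Hilbert function $(1,15,15,1)$. For every nonfree finitely generated $R$-module $M$, the sequence $\beta_n(M)/(7+4\sqrt3)^n$ has a positive finite limit. In particular $R$ is Tor-friendly. However, $R$ is not dominant.
\end{thm}

\noindent Here $\m^4=0$. This is optimal, since Tor-friendly Gorenstein algebras with $\m^3=0$ are dominant by \cite{Kim}. Our second result shows that the failure can be as large as one likes. We write $\Db(Q)$ for the bounded derived category of finitely generated $Q$-modules.

\begin{thm}\label{thmB}
Let $Q$ be a commutative finite-dimensional local $k$-algebra with residue field $k$. There are a finite-dimensional Gorenstein local $k$-algebra $R$ of uniform growth and a surjection $R\to Q$ such that restriction of scalars, followed by thick closure, defines an order embedding
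$$
\left\{\begin{matrix}\text{Thick subcategories}\\ \text{of $\Db(Q)$}\end{matrix}\right\}
\lhook\joinrel\longrightarrow
\left\{\begin{matrix}\text{Thick subcategories}\\ \text{of $\stmod R$}\end{matrix}\right\}.
$$
\end{thm}

\noindent The subcategories on the left are not required to contain $Q$. Thus classifying thick subcategories over Tor-friendly Gorenstein algebras is at least as hard as classifying all thick subcategories over all such $Q$. Neither the order of growth of Betti numbers nor the eventual vanishing of Tor or Ext distinguishes two nonzero objects of $\stmod R$.

One might still expect Tor-friendly non-dominant rings to be rare. Our third result shows that, among algebras with radical cube zero, they are typical for many Hilbert series. The standard graded algebras with Hilbert series $1+et+st^2$ are parametrized by the Grassmannian of $s$-dimensional quotients of $\operatorname{Sym}^2(k^e)$. A property holds for a \textit{very general} such algebra if it holds outside a countable union of proper closed subsets.

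\begin{thm}\label{thmC}
Let $k$ be an uncountable field, and let $e,s$ be positive integers with $e-1\le s<\lfloor e^2/4\rfloor$. A very general standard graded $k$-algebra with Hilbert series $1+et+st^2$ is not dominant. If $e^2-4s$ is not a square, then it has uniform growth, and hence is Tor-friendly.
\end{thm}

\noindent Kimura's theorem treats $s=1$, and gives the opposite conclusion. An explicit Tor-friendly ring which is not dominant, over an arbitrary field, is
$$
k[x_i\mid i\in\Z/5]/(x_i^2,\ x_ix_{i+2}\mid i\in\Z/5);
$$
see Example \ref{pentagon}. We know of no earlier example of a Tor-friendly ring that is not dominant.

The paper is arranged as follows. Section 2 explains how complexes of infinitely generated free modules detect thick subcategories. Section 3 gives a criterion for an idealization to have uniform growth. These are combined in Section 4 to prove Theorems \ref{thmA} and \ref{thmB}. Section 5 gives an obstruction to dominance, valid for any local ring, in terms of one element of its Ext algebra. Section 6 applies it to prove Theorem \ref{thmC}, and Section 7 compares the methods with earlier work.

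\section{Complexes of free modules and thick subcategories}

This section contains the preliminaries. Rings are commutative, except for Ext algebras and quadratic duals. Modules over local rings are finitely generated, except for the terms of the complexes $G$, $H$, $I$, $Z$ and $Z'$ below. Tensor products of complexes are formed with direct sums, and $\otimes$ means $\otimes_k$. We write $\ell$ for length and $P^R_M(t)=\sum_n\beta_n(M)t^n$ for the Poincar\'e series.

Over an Artinian local ring, a module of finite projective dimension is free. Induction on length also gives
\begin{equation*}
\beta_n(M)\le \ell(M)\,\beta_n(k)\qquad\text{for all } n.
\end{equation*}

\begin{rem}\label{derived}
Let $X\in\Db(R)$ have infinite projective dimension. A sufficiently high syzygy of $X$ is a module of infinite projective dimension which lies in $\thick\{R,X\}\subseteq\Db(R)$. The modules in a thick subcategory of $\Db(R)$ form a thick subcategory of the module category. Hence, if $k\notin\thick\{R,X\}$, then $R$ is not dominant. If $R$ is Artinian Gorenstein, then $\stmod R=\Db(R)/\thick\{R\}$ by \cite[Theorem 2.1]{Ric}, and we identify the thick subcategories of $\stmod R$ with those of $\Db(R)$ containing $R$.
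\end{rem}

\begin{lem}\label{uniform}
An Artinian local ring of uniform growth is Tor-friendly. Moreover, if $\Ext_R^{\gg0}(M,N)=0$, then $M$ is free or $N$ is injective.
\end{lem}

\begin{proof}
Suppose that $M,N$ are nonfree and $\Tor_{\gg0}^R(M,N)=0$. Replacing $M$ by a syzygy, we may assume that $\Tor^R_{>0}(M,N)=0$. The tensor product of the minimal free resolutions of $M$ and $N$ is then a minimal free resolution of $M\otimes_RN$. Therefore
$$
\beta_n(M\otimes_RN)=\sum_{i=0}^n\beta_i(M)\beta_{n-i}(N)\ge c\,(n+1)\lambda^n
$$
for some $c>0$, which contradicts uniform growth. The second assertion follows, because the Matlis dual of $\Ext^n_R(M,N)$ is $\Tor_n^R(M,N^\vee)$.
\end{proof}

\begin{lem}\label{kernel}
Let $C\to R$ be a ring homomorphism, and let $H$ be a complex of free $C$-modules. The bounded complexes $X$ such that $X\otimes_CH$ is acyclic form a thick subcategory of $\Db(R)$.
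\end{lem}

\begin{proof}
The functor $-\otimes_CH$ preserves short exact sequences. By induction on the number of terms, it sends bounded acyclic complexes to acyclic complexes. It therefore induces an exact functor on $\Db(R)$, and the class in question is its kernel.
\end{proof}

Over an Artinian ring, thick subcategories are separated by such complexes.

\begin{lem}\label{separation}
Let $Q$ be an Artinian local ring, $\X$ a thick subcategory of $\Db(Q)$, and $M\in\Db(Q)$ an object not in $\X$. There is a complex $G$ of free $Q$-modules such that $X\otimes_QG$ is acyclic for all $X\in\X$, while $M\otimes_QG$ is not.
\end{lem}

\begin{proof}
Let $\omega$ be the injective hull of the residue field, and put $(-)^\vee=\Hom_Q(-,\omega)$. We use two known results. First, the homotopy category of complexes of injective $Q$-modules is compactly generated, and taking injective resolutions identifies $\Db(Q)$ with its compact objects. Under this identification, the morphisms from $X\in\Db(Q)$ to the shifts of a complex $I$ are the cohomology of $\Hom_Q(X,I)$; see \cite[Lemma 2.1 and Proposition 2.3]{Kr}. Second, a compact object outside a thick subcategory of compact objects has a nonzero morphism to an object right orthogonal to that subcategory; see \cite[Theorem 2.1]{Nee}.

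Apply this to $M^\vee\notin\X^\vee$. We get a complex $I$ of injective modules such that $\Hom_Q(X^\vee,I)$ is acyclic for all $X\in\X$, but $\Hom_Q(M^\vee,I)$ is not. Each injective module is a direct sum of copies of $\omega$. So $G=\Hom_Q(\omega,I)$ is a complex of free modules and $I\cong\omega\otimes_QG$. For a bounded complex $X$ of finitely generated modules, we now have
$$
\Hom_Q(X^\vee,I)\cong\Hom_Q(X^\vee,\omega)\otimes_QG\cong X\otimes_QG.\qedhere
$$
\end{proof}

\section{Betti numbers over idealizations}

The aim of this section is the following theorem. The idea is that a Poincar\'e series over $B\ltimes W$ either has the same dominant pole as that of $k$, or converges as far as Poincar\'e series over $B$ do. A count of generators then rules out the second case.

\begin{thm}\label{growth}
Let $(B,\n,k)$ be an Artinian local ring and $W$ a $B$-module. Put $\mu=\ell(W/\n W)$ and $\sigma=\ell(\n W)$, and assume that
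$$
\mu\ge\sigma+2\qquad\text{and}\qquad \limsup_{n\to\infty}\beta_n^B(k)^{1/n}\le\mu-1.
$$
Let $R=B\ltimes W$, and let $\rho$ be the smallest positive solution of $tP^B_W(t)=1$. For every nonfree $R$-module $M$, the sequence $\beta^R_n(M)\rho^n$ has a positive finite limit. In particular, $R$ has uniform growth.
\end{thm}

\begin{nota}
In this section we keep the notation and hypotheses of the theorem. We let $\m=\n\oplus W$ be the maximal ideal of $R$, and fix a nonfree $R$-module $M$ with minimal free resolution $(F,d)$. We write $\beta_n=\beta_n^R(M)$, which is positive for all $n\ge0$. We put $r=1/(\mu-1)$. By hypothesis, the Poincar\'e series of every $B$-module converges for $|t|<r$.
\end{nota}

\begin{lem}\label{lower}
The radius of convergence of $P^R_M(t)$ is less than $r$.
\end{lem}

\begin{proof}
Let $n\ge1$, and let $K$ be the kernel of $d\colon WF_n\to WF_{n-1}$. The image of this map lies in $\m WF_{n-1}=\n WF_{n-1}$, so that $\ell(WF_n/K)\le\sigma\beta_{n-1}$. Hence the image of $K$ in $WF_n/\n WF_n$ has length at least $\mu\beta_n-\sigma\beta_{n-1}$.

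Since $\m^2=\n^2\oplus\n W$, the module $WF_n/\n WF_n$ embeds in $\m F_n/\m^2F_n$. On the other hand, $K\subseteq d(F_{n+1})$, and the image of $d(F_{n+1})$ in $\m F_n/\m^2F_n$ has length at most $\beta_{n+1}$. Thus
\begin{equation}\label{ineq}
\beta_{n+1}\ge\mu\beta_n-\sigma\beta_{n-1}\qquad(n\ge1).
\end{equation}
The polynomial $x^2-\mu x+\sigma$ is nonnegative at $0$ and negative at $1$. Its roots therefore satisfy $0\le\delta<1<\gamma$, and $\gamma=\mu-\delta>\mu-1$. We may rewrite \eqref{ineq} as
$$
\beta_{n+1}-\delta\beta_n\ge\gamma(\beta_n-\delta\beta_{n-1}).
$$
A sequence of positive integers cannot be strictly decreasing, so $\beta_j-\delta\beta_{j-1}>0$ for some $j\ge1$. It follows that $\beta_n\ge\gamma^{n-j}(\beta_j-\delta\beta_{j-1})$ for all $n\ge j$. The radius of convergence is thus at most $1/\gamma<r$.
\end{proof}

\begin{lem}\label{continuation}
The power series $g(t)=\bigl(1-tP_W^B(t)\bigr)P^R_M(t)$ converges for $|t|<r$.
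\end{lem}

\begin{proof}
Put $N=F/WF$. This is a complex of free $B$-modules with differential in $\n N$. As $W^2=0$, we have $WF\cong N\otimes_BW$. So there is an exact sequence
$$
0\to N\otimes_BW\to F\to N\to0
$$
of complexes of modules over the subring $B$ of $R$, and $F$ is quasi-isomorphic to $M$. Apply $k\otimes_B^{\mathbf L}-$. The complex $k\otimes_BN$ has zero differential, and its term of degree $n$ has dimension $\beta_n$. Hence the homology $T$ of
$$
k\otimes_B^{\mathbf L}(N\otimes_BW)\cong(k\otimes_BN)\otimes_k(k\otimes^{\mathbf L}_BW)
$$
has Hilbert series $P^R_M(t)P^B_W(t)$. We obtain exact sequences
$$
\Tor^B_n(k,M)\to k^{\beta_n}\to T_{n-1}\to\Tor^B_{n-1}(k,M).
$$
The coefficient of $t^n$ in $g(t)$ is $\beta_n-\dim_kT_{n-1}$. Its absolute value is therefore at most $\beta^B_n(M)+\beta_{n-1}^B(M)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
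The series $tP_W^B(t)=\mu t+\cdots$ has nonnegative coefficients and converges for $|t|<r$. Its value at $1/\mu<r$ is at least one. Hence $f(t)=1-tP^B_W(t)$ has exactly one zero $\rho$ in the interval $[0,r)$, and this zero is simple. Since $\mu>0$, the triangle inequality shows that $f$ has no other zero with $|t|\le\rho$.

By Lemma \ref{continuation}, $P^R_M(t)$ is the Taylor series of the function $g/f$, which is meromorphic for $|t|<r$. By Lemma \ref{lower}, its radius of convergence is less than $r$. Its coefficients are nonnegative, so this radius is a singular point of $g/f$ by Pringsheim's theorem. It must therefore equal $\rho$. Thus $g/f$ has a simple pole at $\rho$ and no other pole with $|t|\le\rho$. Subtracting the principal part, we see that $\beta_n\rho^n$ has a nonzero finite limit, which is necessarily positive.
\end{proof}

\section{Gorenstein rings}

In this section we prove Theorems \ref{thmA} and \ref{thmB}. We need a complex of free modules that is killed by a ring and by its canonical module, but not by its residue field. It will be a tensor product of two complexes, one for each of these two tasks.

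\begin{nota}\label{leavitt}
Let $k$ be a field. Put $S=k[x_1,x_2,x_3]/(x_1,x_2,x_3)^2$ and $E=\Hom_k(S,k)$. Let $V$ be a $k$-vector space of countably infinite dimension. Choose $k$-linear endomorphisms $a_i,b_i$ of $V$, for $1\le i\le3$, such that the maps
$$
V\to V^3,\quad v\mapsto(a_1v,a_2v,a_3v),\qquad\text{and}\qquad V^3\to V,\quad (v_1,v_2,v_3)\mapsto\textstyle\sum_ib_iv_i
$$
are bijective. Let $Z$ and $Z'$ be the complexes with the free $S$-module $S\otimes V$ in every degree $n\in\Z$, and with differentials $\sum_ix_i\otimes a_i$ and $\sum_ix_i\otimes b_i$, respectively.
\end{nota}

\begin{lem}\label{Z}
The complexes $Z$ and $E\otimes_SZ'$ are acyclic. The complexes $k\otimes_SZ$ and $k\otimes_SZ'$ are not.
\end{lem}

\begin{proof}
The differential of $Z$ maps $1\otimes V$ bijectively onto $\bigoplus_ix_i\otimes V$, and kills the latter space. So $Z$ is acyclic. Let $1^*,x_1^*,x_2^*,x_3^*$ be the dual basis of $E$, so that $x_ix_j^*=\delta_{ij}1^*$ and $x_i1^*=0$. The differential of $E\otimes_SZ'$ maps $\bigoplus_jx_j^*\otimes V$ bijectively onto $1^*\otimes V$, and kills the latter space. So this complex is acyclic too. The last two complexes are nonzero and have zero differential.
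\end{proof}

\begin{prop}\label{embedding}
Let $Q$ be a finite-dimensional local $k$-algebra with residue field $k$, and let $c\ge0$. Put
$$
Q'=Q\ltimes k^c,\qquad B=Q'\otimes S\otimes S,\qquad R=B\ltimes\Hom_k(B,k).
$$
Regard objects of $\Db(B)$ and $\Db(Q)$ as objects of $\Db(R)$ through the natural surjections $R\to B\to Q$. Let $\X$ be a thick subcategory of $\Db(Q)$. If $M\in\Db(Q)$ belongs to the thick subcategory of $\Db(R)$ generated by $\X$, $R$ and $B$, then $M\in\X$.
\end{prop}

\begin{proof}
Assume that $M\notin\X$, and take $G$ as in Lemma \ref{separation}. Let $C$ be the subring $Q\otimes S\otimes S$ of $R$. Then $H=G\otimes Z\otimes Z'$ is a complex of free $C$-modules. For a bounded complex $L_0$ of $Q$-modules and $S$-modules $L_1,L_2$, we have
$$
(L_0\otimes L_1\otimes L_2)\otimes_CH\cong(L_0\otimes_QG)\otimes(L_1\otimes_SZ)\otimes(L_2\otimes_SZ').
$$
By the K\"unneth formula over $k$, this complex is acyclic if and only if one of the three factors on the right is acyclic.

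Let $\X'$ be the thick subcategory of $\Db(R)$ defined by $H$ as in Lemma \ref{kernel}. As $C$-modules,
$$
B=Q'\otimes S\otimes S\qquad\text{and}\qquad R=B\oplus\bigl(\Hom_k(Q',k)\otimes E\otimes E\bigr).
$$
Since $Z$ and $E\otimes_SZ'$ are acyclic, $\X'$ contains $B$ and $R$. An object $L\in\Db(Q)$ restricts to $L\otimes k\otimes k$ over $C$. By Lemma \ref{Z}, it lies in $\X'$ if and only if $L\otimes_QG$ is acyclic. Thus $\X'$ contains $\X$, but not $M$.
\end{proof}

The ring $R$ of the proposition is the trivial extension of a finite-dimensional local algebra by its dual. Hence it is local and self-injective, that is, Gorenstein.

\begin{proof}[Proof of Theorem \ref{thmA}]
We have $B=S\otimes S$, which is the case $Q=k$ and $c=0$ of Proposition \ref{embedding}. Taking $\X=0$ there, we get $k\notin\thick\{R,B\}$. The $R$-module $B$ is not free, so $R$ is not dominant.

Let $\n$ be the maximal ideal of $B$, and put $W=\Hom_k(B,k)\cong E\otimes E$. The Hilbert functions of $B$ and $W$ are $(1,6,9)$ and $(9,6,1)$. Since $\m^i=\n^i\oplus\n^{i-1}W$ for $i\ge1$, that of $R$ is $(1,15,15,1)$.

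We have $\mu=9$ and $\sigma=7$. Also $P^B_k(t)=(1-3t)^{-2}$, so that $\lim\beta_n^B(k)^{1/n}=3\le\mu-1$. Thus Theorem \ref{growth} applies. The first syzygy of $E$ over $S$ is $k^8$, whence $P^S_E(t)=(3-t)/(1-3t)$. Therefore
$$
1-tP^B_W(t)=1-\frac{t(3-t)^2}{(1-3t)^2}=\frac{(1-t)(1-14t+t^2)}{(1-3t)^2}.
$$
This gives $\rho=7-4\sqrt3=(7+4\sqrt3)^{-1}$. Finally, $R$ is Tor-friendly by Lemma \ref{uniform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $q=\dim_kQ$ and $c=8q+1$, and define $Q'$, $B$ and $R$ as in Proposition \ref{embedding}. By that proposition, a thick subcategory $\X$ of $\Db(Q)$ consists exactly of the objects of $\Db(Q)$ that lie in $\thick(\X\cup\{R\})\subseteq\Db(R)$. In view of Remark \ref{derived}, the map in the theorem is an order embedding.

It remains to check the hypotheses of Theorem \ref{growth} for $W=\Hom_k(B,k)$. The socle of $Q'$ contains $k^c$, so $\mu=\dim_k\soc B\ge9c$. Since $\dim_kW=16(q+c)$, we get $\sigma\le16q+7c$. Hence
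$$
\mu-\sigma\ge2c-16q=2.
$$
Moreover, $P^B_k(t)=P_k^{Q'}(t)(1-3t)^{-2}$, and counting lengths of syzygies gives $\beta_n^{Q'}(k)\le(q+c-1)^n$. It follows that
$$
\limsup_{n\to\infty}\beta^B_n(k)^{1/n}\le\max\{3,q+c-1\}\le9c-1\le\mu-1.\qedhere
$$
\end{proof}

\section{Ext algebras and thick subcategories}

The rings of the previous section are built from tensor products, and a general algebra has no such structure. Here we give a second obstruction to dominance, which has the advantage of being expressed by open conditions.

In this section $(R,\m,k)$ is any Noetherian local ring, and $A=\Ext^*_R(k,k)$ is its Yoneda algebra. All $A$-modules are graded left modules. For $X\in\Db(R)$ we consider the $A$-module $\Phi(X)=\Ext^*_R(X,k)$. The functor $\Phi$ sends triangles to long exact sequences, and suspension to a shift of degrees.

\begin{thm}\label{criterion}
Let $w\in A$ be homogeneous of degree $d>0$, and put $P=A/Aw$. Suppose that the following conditions hold.
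\begin{enumerate}[\rm(a)]
\item The map $A\to A$, $a\mapsto aw$, is injective.
\item The map $P_n\to P_{n+d}$, $p\mapsto wp$, is injective for every $n>0$.
\item $\Hom_A(k,P(i))=0=\Ext^1_A(k,P(i))$ for all $i\in\Z$.
\end{enumerate}
Then $R$ is not dominant.
\end{thm}

\begin{proof}
Let $X$ be the cone of the morphism $k[-d]\to k$ in $\Db(R)$ given by $w$. By (a), $\Phi(X)$ is a shift of $P$. The module $P$ is nonzero and has zero socle by (c), so it is infinite-dimensional. Hence $X$ has infinite projective dimension. By Remark \ref{derived}, it is enough to prove that $k\notin\thick\{R,X\}$.

Let $\Q$ be the quotient of the category of $A$-modules by the Serre subcategory of finite-dimensional modules. By (c) and induction on dimension, $\Hom_A(L,P(i))=0=\Ext^1_A(L,P(i))$ for every finite-dimensional $L$. The definition of morphisms in a Serre quotient then gives
$$
\Hom_\Q(P,P(i))=\Hom_A(P,P(i))=\{p\in P_i\mid wp=0\}.
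$$
By (b), this space is $k$ for $i=0$, and is zero otherwise. Thus the objects $P(i)$ of $\Q$ are pairwise orthogonal and have endomorphism ring $k$.

Let $\F$ consist of the objects of $\Q$ that have a finite filtration with factors among the $P(i)$. By a theorem of Ringel \cite[1.2]{Rin}, $\F$ is closed under kernels, cokernels and extensions in $\Q$, and is an abelian category of finite length whose simple objects are the $P(i)$. It is also closed under shifts. Consequently, the objects $Y\in\Db(R)$ with $\Phi(Y)\in\F$ form a thick subcategory. This subcategory contains $X$, and it contains $R$ because $\Phi(R)=k$ is zero in $\Q$.

Suppose that it contains $k$. Then $A\in\F$, and $0\to A(-d)\to A\to P\to0$ is an exact sequence in $\F$. But $A(-d)$ and $A$ have the same length in $\F$, while $P$ has length one. This contradiction completes the proof.
\end{proof}

\section{Rings with radical cube zero}

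We first verify the conditions of Theorem \ref{criterion} for certain monomial rings, and then deform these rings to prove Theorem \ref{thmC}.

\begin{nota}
Let $k$ be a field and $\Gamma$ a finite nonempty simple graph. Put
\begin{align*}
R_\Gamma&=k[x_v\mid v\in\Gamma]/(x_ux_v\mid \text{$u=v$, or $u$ and $v$ are not adjacent}),\\
A_\Gamma&=k\langle\xi_v\mid v\in\Gamma\rangle/(\xi_u\xi_v+\xi_v\xi_u\mid \text{$u$ and $v$ are adjacent}).
\end{align*}
By Fr\"oberg \cite{F}, $R_\Gamma$ is Koszul and its Ext algebra is $A_\Gamma$. We call $\Gamma$ a \textit{join} if its complement graph is disconnected.

Let $\M$ be the monoid generated by the vertices of $\Gamma$, subject to $uv=vu$ for adjacent $u,v$. It is cancellative. It indexes a basis of $A_\Gamma$, whose multiplication agrees with that of $\M$ up to signs. We use the description of $\M$ by heaps \cite{V}. The positions of a word are partially ordered by the relation generated by declaring a position to be below a later one when their letters are equal or nonadjacent. An element of $\M$ is determined by this labelled poset, its \textit{heap}. Factorizations $m=m'm''$ correspond to partitions of the heap of $m$ into a lower set and an upper set.
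\end{nota}

\begin{prop}\label{word}
Suppose that $\Gamma$ is connected, has more than one vertex, and is not a join. Then some monomial $w\in A_\Gamma$ of positive degree satisfies conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{criterion}. Hence $R_\Gamma$ is not dominant.
\end{prop}

\begin{proof}
The hypotheses force $\Gamma$ to have at least four vertices. Let $v_1$ be a leaf of a spanning tree, so that $\Gamma\setminus v_1$ is connected. Choose a walk $v_1,v_2,\dots,v_n$ in the complement graph which visits every vertex and has $v_n\ne v_1$. Put
$$
w=v_1v_1v_2\cdots v_n.
$$
The heap of $w$ is a chain. No nonempty proper initial segment of $w$ equals a terminal segment, because $v_n\ne v_1$ and two equal consecutive letters occur only at the beginning. The module $P=A_\Gamma/A_\Gamma w$ has a basis indexed by $\M\setminus\M w$.

Condition (a) holds since $\M$ is cancellative.

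For (b), it suffices by cancellativity to show that $wm\in\M w$ implies $m=1$ or $m\in\M w$. Let $U$ be an upper set of the heap of $wm$ isomorphic to $w$. The intersection of $U$ with the first factor $w$ is a terminal segment of that factor and an initial segment of $U$. So it is either empty or the whole factor. In the first case, $U$ is an upper set of $m$, and $m\in\M w$. In the second case, the first factor is an upper set of $wm$. Since $w$ involves every vertex, each position of $m$ lies above some position of that factor. Hence $m=1$.

For (c), we first claim that multiplication by $\xi_u$ is injective on $P$ whenever $u\ne v_1$. Indeed, suppose that the heap of $um$ has an upper set $U$ isomorphic to $w$. The first position of $um$ is minimal and has label $u$, while the minimal element of $U$ has label $v_1$. So $U$ lies in $m$, and $m\in\M w$. This proves the claim, and shows that $P$ has zero socle.

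The minimal presentation of $k$ and the defining relations of $A_\Gamma$ show that the vanishing of $\Ext^1$ amounts to the following statement. If a family $(p_v)_{v\in\Gamma}$ in $P$ satisfies
\begin{equation}\label{cocycle}
\xi_up_v+\xi_vp_u=0\qquad\text{for all adjacent } u,v,
\end{equation}
then there is $p\in P$ with $p_v=\xi_vp$ for all $v$.

Let $u,v$ be adjacent vertices of $\Gamma\setminus v_1$. By the claim and \eqref{cocycle}, each monomial $m$ occurring in $p_v$ satisfies $um=vm'$ for some $m'\in\M$. The heap of $um$ then has a minimal position labelled $v$, so $m\in v\M$. Thus $p_v=\xi_vq_v$ for some $q_v\in P$. This applies to every $v\ne v_1$, as each such vertex has a neighbor in $\Gamma\setminus v_1$. For adjacent $u,v\ne v_1$, equation \eqref{cocycle} becomes $\xi_u\xi_v(q_v-q_u)=0$, and the claim gives $q_u=q_v$. By connectedness, all the $q_v$ equal one element $p$. Finally, let $u$ be a neighbor of $v_1$. Then \eqref{cocycle} gives $\xi_u(p_{v_1}-\xi_{v_1}p)=0$, and so $p_{v_1}=\xi_{v_1}p$.
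\end{proof}

\begin{rem}
It follows that $R_\Gamma$ is dominant if and only if $\Gamma$ is disconnected or has one vertex. In these two cases, $R_\Gamma$ has decomposable maximal ideal or is a hypersurface, so it is dominant by \cite[Proposition 5.10]{T}. If $\Gamma$ is a join, then $R_\Gamma=R_1\otimes R_2$ where neither factor is a field. The nonfree modules $R_1\otimes k$ and $k\otimes R_2$ are Tor-independent, so $R_\Gamma$ is not dominant. All other graphs are covered by Proposition \ref{word}.
\end{rem}

The next lemma is essentially known; see \cite{Les,HSV}. We include its short proof.

\begin{lem}\label{lescot}
Let $R$ be a Koszul algebra with Hilbert series $1+et+st^2$ and $\soc R=\m^2$. If $e^2-4s$ is positive and not a square, then $R$ has uniform growth.
\end{lem}

\begin{proof}
Let $\lambda>\lambda'>0$ be the roots of $x^2-ex+s$. Since $R$ is Koszul, $\beta_n(k)=(\lambda^{n+1}-\lambda'^{\,n+1})/(\lambda-\lambda')$. So $\beta_n(M)/\lambda^n$ is bounded above for every module $M$. Let $M$ be nonfree, with minimal free resolution $F$, syzygies $\Omega_n\subseteq\m F_{n-1}$ and Betti numbers $\beta_n$. If $k$ is a direct summand of some $\Omega_j$, then $\beta_n\ge\beta_{n-j}(k)$ for $n\ge j$, and we are done.

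Assume otherwise, and let $n\ge2$. Then $\Omega_n$ contains $\soc F_{n-1}=\m^2F_{n-1}$. As $\Omega_n$ has no summand $k$, we get $\m\Omega_n=\soc\Omega_n=\m^2F_{n-1}$. Thus $\ell(\Omega_n)=\beta_n+s\beta_{n-1}$. Substituting in $\ell(\Omega_n)+\ell(\Omega_{n+1})=(1+e+s)\beta_n$ gives $\beta_{n+1}=e\beta_n-s\beta_{n-1}$. Hence $\beta_n=c\lambda^n+c'\lambda'^{\,n}$ for $n\ge1$, where $c$ and $c'$ are Galois conjugate in $\mathbb{Q}(\lambda)$. They cannot both vanish, so $c\ne0$. Since $\beta_n>0$ for all $n$, we conclude that $c>0$.
\end{proof}

\begin{eg}\label{pentagon}
Let $\Gamma$ be the cycle of length five, and let $k$ be any field. The ring $R_\Gamma$ has Hilbert series $1+5t+5t^2$ and socle $\m^2$. It is Tor-friendly by Lemmas \ref{lescot} and \ref{uniform}, and it is not dominant by Proposition \ref{word}. It is the quotient of the Stanley--Reisner ring of the pentagon by the squares of the variables. When $k$ is infinite, the completion of that Stanley--Reisner ring is dominant by \cite[Section 7]{Kim}.
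\end{eg}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $U=k^e$. Let $\mathbb{G}$ be the Grassmannian of $s$-dimensional subspaces of the space $(\operatorname{Sym}^2U)^*$ of symmetric tensors in $U^*\otimes U^*$. A point $L\in\mathbb{G}$ gives the algebra $R_L=k\oplus U\oplus L^*$ and the quadratic algebra $A_L=T(U^*)/(L)$. The latter is isomorphic to its opposite, since its relations are symmetric.

The complete bipartite graph with parts of sizes $\lfloor e/2\rfloor$ and $\lceil e/2\rceil$ has $\lfloor e^2/4\rfloor$ edges. Choose a connected spanning subgraph $\Gamma$ with $s$ edges. It has no triangles and is not complete bipartite, so it is not a join. Thus $R_\Gamma=R_{L_0}$ and $A_\Gamma=A_{L_0}$ for some $L_0\in\mathbb{G}$. Regard the monomial $w$ of Proposition \ref{word} as an element of $T(U^*)$.

We shall impose countably many conditions on $L$, each of which holds on an open neighborhood of $L_0$. As $\mathbb{G}$ is irreducible, they then hold simultaneously for very general $L$.

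Write $(1-et+st^2)^{-1}=\sum_nh_nt^n$. For every $L$ there is an exact sequence
\begin{equation}\label{koszul}
A_L(-2)\otimes L\to A_L(-1)\otimes U^*\to A_L\to k\to0.
\end{equation}
If $\dim_k(A_L)_j=h_j$ for all $j<n$, then \eqref{koszul} gives $\dim_k(A_L)_n\ge h_n$. Equality holds at $L_0$ because $R_\Gamma$ is Koszul, and $\dim_k(A_L)_n$ is upper semicontinuous in $L$. By induction on $n$, there is an open neighborhood of $L_0$ on which the spaces $(A_L)_j$ with $j\le n$ form vector bundles of ranks $h_j$. If $L$ lies in all these neighborhoods, then the first map in \eqref{koszul} is injective by a dimension count. So $A_L$ is Koszul with quadratic dual $R_L$. Hence $R_L$ is Koszul and its Ext algebra is $A_L$; see \cite[Chapter 2]{PP}.

In each degree, condition (a) of Theorem \ref{criterion} asks that a map of these vector bundles be injective on the fiber at $L$. This is an open condition, and it holds at $L_0$. Where it holds, the components of $P=A_L/A_Lw$ form vector bundles as well. Condition (b) is again injectivity of bundle maps. By \eqref{koszul}, condition (c) says that the complexes
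$$
0\to P_n\to U\otimes P_{n+1}\to L^*\otimes P_{n+2}\qquad(n\in\Z)
$$
are exact. For each $n$, these too are open conditions that hold at $L_0$. Theorem \ref{criterion} now shows that $R_L$ is not dominant for very general $L$.

Finally, the equality $\soc R_L=\m^2$ is an open condition. It holds at $L_0$, as $\Gamma$ has no isolated vertex. Since $e^2-4s>0$, the last assertion follows from Lemmas \ref{lescot} and \ref{uniform}.
\end{proof}

\section{Comparison with earlier work}

We close by indicating where the ingredients come from, and what remains open.

\begin{rem}
(1) The operators in Notation \ref{leavitt} come from the isomorphism $V\cong V^3$ that underlies Leavitt's algebras \cite{Lea}. Their relation with acyclic complexes over algebras with radical square zero is studied by Chen and Yang \cite{CY}. The use of unbounded acyclic complexes to control $\thick\{B,\Hom_k(B,k)\}$ goes back to Iyengar and Krause \cite{IK}. For their use in connection with dominance, see \cite{KMOT,Liu}. It is essential here that $V$ be infinite-dimensional. Indeed, in the setting of Theorem \ref{thmA}, the complex $R\otimes_B(Z\otimes Z')$ is minimal and acyclic, and stays acyclic after applying $B\otimes_R-$. Its cokernels are therefore nonfree modules that are Tor-independent of $B$, and by the theorem no finitely generated module has these properties.

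(2) For $M=k$, the series $g(t)$ of Lemma \ref{continuation} is $P^B_k(t)$, by a formula of Gulliksen \cite{Gul}. Inequalities of the type \eqref{ineq} appear in work of Lescot \cite{Les} and of Gasharov and Peeva \cite{GP}. Deducing Tor-friendliness from the poles of a product of Poincar\'e series is a method of \c{S}ega \cite{Se}; see also \cite{AINS}. Theorem \ref{growth} does not need the Poincar\'e series to be rational, which is what allows an arbitrary $Q$ in Theorem \ref{thmB}. For the idealization by $k$, Tor-friendliness was proved by Nasseh and Yoshino \cite{NY}.

(3) Kimura \cite{Kim} attaches an abelian category of finite length to a proper thick subcategory, and shows that it must vanish. The proof of Theorem \ref{criterion} goes in the opposite direction: it constructs such an abelian category from modules over the Ext algebra, and obtains a thick subcategory from it.
\end{rem}

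\begin{rem}
We do not obtain a characterization of dominance, even when $\m^3=0$. Consider general algebras with Hilbert series $1+et+st^2$. For $s=1$ and $e\ge3$ they are dominant by \cite{Kim}. For $s>e^2/4$, the recurrence in the proof of Lemma \ref{lescot} has no positive solution. So every nonfree module has a syzygy with a direct summand $k$, and these algebras are dominant too. Theorem \ref{thmC} covers $e-1\le s<\lfloor e^2/4\rfloor$. Our degeneration does not reach the cases $2\le s\le e-2$ and $s=\lfloor e^2/4\rfloor$, because every triangle-free graph with these numbers of vertices and edges is disconnected or a join.
\end{rem}

\end{document}
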